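# Yang's inequality for polyharmonic operators of every order and for the buckling problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $l$-th roots of the Dirichlet eigenvalues of $(-\Delta)^l$ on any bounded open subset of $\mathbb R^n$ satisfy Yang's inequality with the optimal constant $4/n$. This gives the universal bound $\lambda_{k+1}\le(1+4/n)^l k^{2l/n}\lambda_1$, which has the exponent of Weyl's law. We also prove the Cheng–Yang conjecture on buckling eigenvalues in every dimension $n\ge4$, and improve the known constants for $n=2,3$. Finally, we show that roots cannot be avoided in general: the analogous inequality for the $\lambda_i$ themselves, with the constant $4l/n$ suggested by Weyl's law, is false for some $l$ and $n$.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is a nonempty bounded open set. Functions are real and are extended by zero outside $\Omega$. With the unitary Fourier transform, put
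$$Q_s(u,v)=\int_{\mathbb R^n}|\xi|^{2s}\hat u\,\overline{\hat v}\,d\xi,\qquad Q_s(u)=Q_s(u,u),\qquad \|u\|^2=Q_0(u).$$
Let $H_0^l(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^l(\mathbb R^n)$. We study two sequences.

* The **polyharmonic eigenvalues** $0<\lambda_1\le\lambda_2\le\cdots$ are those of $Q_l$ relative to $Q_0$ on $H_0^l(\Omega)$. For integer $l$ this is the problem $(-\Delta)^lu=\lambda u$ with $u=\partial_\nu u=\dots=\partial_\nu^{l-1}u=0$ on $\partial\Omega$. The case $l=2$ is the clamped plate.
* The **buckling eigenvalues** $0<\Lambda_1\le\Lambda_2\le\cdots$ are those of $Q_2$ relative to $Q_1$ on $H_0^2(\Omega)$. This is the problem $\Delta^2u=-\Lambda\Delta u$ with $u=\partial_\nu u=0$ on $\partial\Omega$.

### Previous results

For $l=1$, the work of Payne, Pólya and Weinberger [PPW] led to Yang's inequality [Y]:
$$\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le C\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i, \tag{1}$$
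with $C=4/n$. By Weyl's law the ratio of the two sides tends to $1$ as $k\to\infty$. This sharpness matters because (1) implies $\lambda_{k+1}\le(1+C)k^{C/2}\lambda_1$ [CY2], so any loss in $C$ gives the wrong power of $k$.

For general $l$, Weyl's law suggests $C=4l/n$. The best known constant is
$$C=\frac{4l(n+2l-2)}{n^2}. \tag{2}$$
It is due to Cheng, Ichikawa and Mametsuka [CIM] and to Jost, Li-Jost, Wang and Xia [JLWX], who prove a refined form. See [IM] for further variants and [CZ] for non-integer $l$. For the clamped plate, Cheng conjectured $C=8/n$, in order to obtain an upper bound for $\lambda_k$ of the optimal order in $k$; see [CW].

For the buckling problem, the question of a universal inequality for all eigenvalues goes back to [PPW]; see [A]. Cheng and Yang obtained (1) for the $\Lambda_i$ with $C=4(n+2)/n^2$ in [CY1] and with $C=4(n+\frac43)/n^2$ in [CY3]. They conjectured that it holds with $C=4/n$.

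To my knowledge, no Yang-type inequality that is sharp in the Weyl limit was known for any $l>1$, or for the buckling problem.

### New results

**Theorem 1.** *Let $n\ge1$, let $l\ge1$ be real, and put $\mu_i=\lambda_i^{1/l}$. For every $z>0$,*
$$\sum_i(z-\mu_i)_+^2\le\frac4n\sum_i(z-\mu_i)_+\,\mu_i. \tag{3}$$
*Moreover, $\mu_2+\dots+\mu_{n+1}\le(n+4)\mu_1$.*

Taking $z=\mu_{k+1}$ gives Yang's inequality for the $\mu_i$. The last assertion was known for $l=1,2$; see [A, CIM].

**Theorem 2.** *For every $z>0$ the buckling eigenvalues satisfy*
$$\sum_i(z-\Lambda_i)_+^2\le c_n\sum_i(z-\Lambda_i)_+\,\Lambda_i,\qquad c_n=\begin{cases}4/n,&n\ge4,\\ 3/2,&n=3,\\ 3,&n=2.\end{cases} \tag{4}$$
*In particular, the Cheng–Yang conjecture holds for all $n\ge4$. For all $n\ge3$ one also has*
$$\sum_i\frac{(z-\Lambda_i)_+^2}{\Lambda_i}\le\frac4{n-2}\sum_i(z-\Lambda_i)_+. \tag{5}$$

The constants of [CY3] for $n=3$ and $n=2$ are $52/27$ and $10/3$.

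For smooth $\Omega$ and integer $l$, both $\mu_k$ and $\Lambda_k$ are asymptotic to a constant times $k^{2/n}$ [Ag, BLPS]. Hence the ratio of the two sides tends to $1$ as $z\to\infty$ in (3), in (4) for $n\ge4$, and in (5). These constants are therefore optimal on every smooth domain.

**Corollary 3.** *Let $\mu_i=\lambda_i^{1/l}$, or let $\mu_i=\Lambda_i$ and $n\ge4$. Then $z^{-2-n/2}\sum_i(z-\mu_i)_+^2$ is nondecreasing in $z$, and*
$$\mu_{k+1}\le\Big(1+\frac4n\Big)\Big(\frac kj\Big)^{2/n}\,\frac{\mu_1+\dots+\mu_j}{j}\qquad(1\le j\le k).$$
*In particular,*
$$\lambda_{k+1}\le\Big(1+\frac4n\Big)^{l}k^{2l/n}\lambda_1,\qquad\text{and, for }n\ge4,\qquad \Lambda_{k+1}\le\Big(1+\frac4n\Big)k^{2/n}\Lambda_1 .$$

For a planar clamped plate, (2) gives $\lambda_{k+1}\le9k^4\lambda_1$. Corollary 3 gives $\lambda_{k+1}\le9k^2\lambda_1$, and the exponent $2$ is optimal. Thus the bound that motivated Cheng's conjecture holds, for every order and dimension. The direct extension of that conjecture to all orders, however, is false.

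**Theorem 4.** *For every sufficiently large $n$ there are an integer $l\in[n/4,n/3]$ and a smooth bounded connected domain in $\mathbb R^n$ with $\lambda_2/\lambda_1>1+4l/n$. So (1) with $C=4l/n$ fails already for $k=1$.*

**What is not proved.** The constant $4/n$ in (4) remains open for $n=2,3$. Cheng's conjecture for $l=2$, in its literal form, also remains open. For $l\ge3$ and small $k$, the older constant (2) can give a better bound than (3). For $l=2$, inequality (3) implies the older one (Section 4).

**Method.** We use sum rules in the spirit of Harrell and Stubbe [HS], and we pair $x_\alpha u_i$ with $\partial_\alpha u_i$ as in [PPW]. The new step in Theorem 1 is to estimate the commutator of $x_\alpha$ with the $l$-th root of the operator, using the Löwner–Heinz inequality. In the buckling problem, multiplication by $x_\alpha$ is not symmetric. We keep its antisymmetric part exactly and absorb it into a sum of squares.

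Both proofs use the identity
$$Q_l(x_\alpha u,v)-Q_l(u,x_\alpha v)=-2l\,Q_{l-1}(\partial_\alpha u,v),\qquad u,v\in H_0^l(\Omega),\quad l\ge1. \tag{6}$$
For test functions the left side equals $i\int|\xi|^{2l}\partial_\alpha(\hat u\overline{\hat v})\,d\xi$, and one integrates by parts. The general case follows by density, since multiplication by $x_\alpha$ is bounded on $H_0^l(\Omega)$.

## 2. Proof of Theorem 1

Let $(u_j)$ be an orthonormal basis of $L^2(\Omega)$ consisting of eigenfunctions.

**Lemma 5** (Löwner–Heinz). *If $v=\sum_j c_ju_j$ is a finite sum, then $Q_{l-1}(v)\le\sum_j\mu_j^{l-1}c_j^2$.*

*Proof.* The case $l=1$ is trivial. Let $l>1$ and $t>0$. Minimize $Q_l(w)+t\|v-w\|^2$, first over $H^l(\mathbb R^n)$ and then over the smaller space $H_0^l(\Omega)$. Comparing the two minima gives
$$\int\frac{t|\xi|^{2l}}{t+|\xi|^{2l}}|\hat v|^2\,d\xi\le\sum_j\frac{t\lambda_j}{t+\lambda_j}c_j^2 .$$
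Put $\theta=1-1/l$ and integrate against $t^{\theta-2}dt$, using $\int_0^\infty\frac{ty}{t+y}t^{\theta-2}dt=\frac{\pi}{\sin\pi\theta}\,y^\theta$. ∎

Define
$$X^\alpha_{ij}=\int x_\alpha u_iu_j,\qquad T^\alpha_{ij}=\int(\partial_\alpha u_i)u_j,\qquad R^\alpha_{ij}=Q_{l-1}(\partial_\alpha u_i,u_j).$$
The matrix $X^\alpha$ is symmetric and $T^\alpha$ is antisymmetric.

**Lemma 6.** *For every $i$, $\ \sum_{\alpha,j}(\mu_j-\mu_i)^2(X^\alpha_{ij})^2\le4\mu_i$.*

*Proof.* By Cauchy–Schwarz and Lemma 5, every finite sequence $(c_j)$ satisfies
$$\Big(\sum_jc_jR^\alpha_{ij}\Big)^2\le Q_{l-1}(\partial_\alpha u_i)\sum_j\mu_j^{l-1}c_j^2 .$$
Take $c_j=\mu_j^{1-l}R^\alpha_{ij}$ for $j\le N$, let $N\to\infty$, and sum over $\alpha$. This gives
$$\sum_{\alpha,j}\mu_j^{1-l}(R^\alpha_{ij})^2\le\sum_\alpha Q_{l-1}(\partial_\alpha u_i)=Q_l(u_i)=\mu_i^l. \tag{7}$$

By (6), $(\lambda_j-\lambda_i)X^\alpha_{ij}=-2lR^\alpha_{ij}$. Also
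$$|b^l-a^l|\ge l\,(ab)^{(l-1)/2}|b-a|\qquad(a,b>0),$$
which is the inequality $\sinh(ly)\ge l\sinh y$ with $y=\frac12|\log(b/a)|$. Therefore
$$(\mu_j-\mu_i)^2(X^\alpha_{ij})^2\le4(\mu_i\mu_j)^{1-l}(R^\alpha_{ij})^2 .$$
Sum over $\alpha,j$ and apply (7). ∎

Put $w^\alpha_{ij}=-2X^\alpha_{ij}T^\alpha_{ij}$, which is antisymmetric in $i,j$. Parseval's identity gives the absolutely convergent sum
$$\sum_jw^\alpha_{ij}=-2\int x_\alpha u_i\,\partial_\alpha u_i=1. \tag{8}$$
By Parseval and Jensen, $\sum_{\alpha,j}(T^\alpha_{ij})^2=Q_1(u_i)\le Q_l(u_i)^{1/l}=\mu_i$. Lemma 6 and Cauchy–Schwarz then give
$$\sum_{\alpha,j}|\mu_j-\mu_i|\,|w^\alpha_{ij}|\le4\mu_i. \tag{9}$$

Let $\rho_i=(z-\mu_i)_+$. Only finitely many $\rho_i$ are nonzero, and $|\rho_i-\rho_j|\le|\mu_i-\mu_j|$. By (8), antisymmetry and (9),
$$
n\sum_i\rho_i^2=\frac12\sum_{\alpha,i,j}(\rho_i^2-\rho_j^2)\,w^\alpha_{ij}
\le\frac12\sum_{\alpha,i,j}(\rho_i+\rho_j)|\mu_i-\mu_j|\,|w^\alpha_{ij}|
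\le4\sum_i\rho_i\mu_i .
$$
This is (3).

For the last assertion, use Gram–Schmidt to rotate the coordinates so that $X^\alpha_{1j}=0$ for $2\le j\le\alpha$. Since $T^\alpha_{11}=0$, we have $w^\alpha_{1j}=0$ for all $j\le\alpha$. By (8),
$$\mu_{\alpha+1}-\mu_1\le\sum_j(\mu_j-\mu_1)|w^\alpha_{1j}|.$$
Sum over $\alpha$ and use (9). ∎

## 3. Proof of Theorem 2

### 3.1. Sum rules

Now let $(u_j)$ be buckling eigenfunctions, orthonormal for $Q_1$. They form a basis of $H_0^1(\Omega)$, because $H_0^2(\Omega)$ is densely and compactly embedded in it. In this section $X_{ij},T_{ij},S_{ij}$ are the vectors in $\mathbb R^n$ with components
$$X^\alpha_{ij}=Q_1(x_\alpha u_i,u_j),\qquad T^\alpha_{ij}=Q_1(\partial_\alpha u_i,u_j),\qquad S^\alpha_{ij}=\int(\partial_\alpha u_i)u_j .$$
Both $T$ and $S$ are antisymmetric in $i,j$. Identity (6) with $l=2$ gives $\Lambda_jX_{ij}-\Lambda_iX_{ji}=-4T_{ij}$. Combining this with the case $l=1$, we get
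$$X_{ij}-X_{ji}=-2S_{ij},\qquad(\Lambda_j-\Lambda_i)X_{ij}=2(\Lambda_iS_{ij}-2T_{ij}). \tag{10}$$

**Lemma 7.** *For every $i$,*
$$\sum_jX_{ij}\cdot T_{ij}=-\frac{n+2}2,\qquad\sum_jX_{ij}\cdot S_{ij}=-\frac n2\|u_i\|^2,$$
$$\sum_j|T_{ij}|^2=\Lambda_i,\qquad\sum_jT_{ij}\cdot S_{ij}=1,\qquad\frac1{\Lambda_i}\le\sum_j|S_{ij}|^2\le\|u_i\|^2 .$$

*Proof.* Write $u=u_i$. Let $\sigma_\alpha\in H_0^1(\Omega)$ solve $-\Delta\sigma_\alpha=\partial_\alpha u$, so that $S^\alpha_{ij}=Q_1(\sigma_\alpha,u_j)$. (Auxiliary functions of this kind also appear in [CY1].) The functions $x_\alpha u$, $\partial_\alpha u$ and $\sigma_\alpha$ all lie in $H_0^1(\Omega)$. By Parseval's identity in that space, the first four sums are, in order,
$$\int\Big(u\Delta u+\tfrac12x\cdot\nabla|\nabla u|^2\Big),\qquad\int u\,x\cdot\nabla u,\qquad Q_2(u),\qquad Q_1(u).$$
These have the stated values.

Let $\sigma=(\sigma_1,\dots,\sigma_n)$. Plancherel's theorem gives $\|\operatorname{div}\sigma\|\le\|\nabla\sigma\|$. Hence
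$$\sum_j|S_{ij}|^2=\|\nabla\sigma\|^2=-\int u\operatorname{div}\sigma\le\|u\|\,\|\nabla\sigma\|,$$
which proves the upper bound. The lower bound follows from the third and fourth sums by Cauchy–Schwarz. ∎

### 3.2. A positivity criterion

Let $p,q,A,B,C$ be smooth functions on $(0,1]$ that vanish at $1$. Define quadratic forms in $(T,S)\in\mathbb R^n\times\mathbb R^n$ by
$$P_s=(sS-2T)\cdot\big(p(s)T+q(s)S\big),\qquad G_s=A(s)|T|^2+B(s)\,T\cdot S+C(s)|S|^2,$$
$$D_{a,b}=\frac{G_a+G_b}2-\frac{P_b-P_a}{b-a}.$$
Call $(p,q,A,B,C)$ *admissible* if $G_s\ge0$ for $0<s\le1$ and $D_{a,b}\ge0$ for $0<a<b\le1$. Positive linear combinations of admissible quintuples are admissible.

**Lemma 8.** *If $(p,q,A,B,C)$ is admissible and $C\le\frac n2q$, then $\sum_{\Lambda_i<z}\Theta_n(\Lambda_i/z)\ge0$, where*
$$\Theta_n(s)=-\frac{n+2}2\,p+sA+B+\frac1s\Big(C-\frac n2\,q\Big).$$

*Proof.* After dilating $\Omega$ we may take $z=1$. Extend the five functions by zero to $s>1$, and set
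$$F_{ij}=X_{ij}\cdot\big(p(\Lambda_i)T_{ij}+q(\Lambda_i)S_{ij}\big)+G_{\Lambda_i}(T_{ij},S_{ij}).$$
Only finitely many rows of $F$ are nonzero, and each is absolutely summable.

Let $\Lambda_i<1$. Since $0\le C\le\frac n2q$, Lemma 7 gives, with all functions evaluated at $\Lambda_i$,
$$\sum_jF_{ij}\le-\frac{n+2}2\,p+\Lambda_iA+B+\Big(C-\frac n2q\Big)\|u_i\|^2\le\Theta_n(\Lambda_i).$$

It remains to show that $F_{ij}+F_{ji}\ge0$ whenever $a=\Lambda_i\le b=\Lambda_j$ and $a<1$. Evaluate all forms at $(T,S)=(T_{ij},S_{ij})$ and use (10).

* If $a<b\le1$, then $F_{ij}+F_{ji}=2D_{a,b}\ge0$.
* If $b>1$, then $F_{ij}+F_{ji}=G_a+2P_a/(b-a)$. This is a convex combination of $G_a$ and $G_a+2P_a/(1-a)=2D_{a,1}$, so it is nonnegative.
* If $a=b$, then $aS=2T$. Hence $F_{ij}+F_{ji}=2G_a-2S\cdot(pT+qS)=2(G_a-\partial_aP_a)$. This is the limit of $2D_{a,b'}\ge0$ as $b'\downarrow a$. ∎

### 3.3. Three admissible quintuples

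Write $t=1-s$, and consider the following choices.

| | $p$ | $q$ | $A$ | $B$ | $C$ |
|---|---|---|---|---|---|
| I | $2t^3$ | $st^2(1+2s)$ | $6t(2-s)$ | $-12st^2$ | $2q$ |
| II | $8t^3$ | $t^2(1+8s^2)$ | $48t^2+2t(1-4s)^2/s$ | $8t^2(1-4s)$ | $q$ |
| III | $0$ | $t^2$ | $2t/s$ | $0$ | $q$ |

Substitution gives
$$\Theta_n^{\rm I}=\tfrac32\,t(4s-nt),\qquad\Theta_n^{\rm II}=6t(3s-t)-\frac{n-2}{2s}\,t^2(1+8s),\qquad\Theta_n^{\rm III}=2t-\frac{n-2}{2s}\,t^2 .$$
We check admissibility. Put $m=(a+b)/2$ and $\delta=(b-a)/2$, so that $ab=m^2-\delta^2$.

**Quintuple I.** We have $A\ge0$ and $4AC-B^2=48st^3(2+s^2)\ge0$, so $G_s\ge0$. Here
$$P_s=-4t^3|T|^2-6s^2t^2\,T\cdot S+(s^2-3s^4+2s^5)|S|^2 .$$
Comparing coefficients gives
$$D_{a,b}=a(3-a-2b)\,|T-bS|^2+b(3-2a-b)\,|T-aS|^2\ge0 .$$

**Quintuple II.** We have $A\ge2t(1-4s)^2/s$. Also $C\ge8st^3$, because $1+8s^2-8st=(1-4s)^2$. Hence $4AC\ge B^2$ and $G_s\ge0$. Here
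$$P_s=-16t^3|T|^2+(-2+12s-42s^2+56s^3-24s^4)\,T\cdot S+(s-2s^2+9s^3-16s^4+8s^5)|S|^2 .$$
With $\kappa=(1-m)(1-4m)^2$, expansion gives
$$\tfrac12D_{a,b}=\frac1m\Big(\kappa+\frac{\delta^2}{ab}\Big)|T|^2-2(\kappa-4\delta^2)\,T\cdot S+m\big(\kappa+8\delta^2(1-2m)\big)|S|^2 .$$
The first coefficient is positive. The determinant of the $2\times2$ coefficient matrix is
$$\frac{\delta^2}{ab}\Big[\kappa\big(1+16ab(1-m)\big)-8\delta^2e\Big],\qquad e=2m+2ab-1 .$$
This is nonnegative if $e\le0$. Suppose $e>0$.

If $m\le\frac12$, then $0<2\delta^2+e=2m^2+2m-1\le\frac12(4m-1)$. Hence
$$8\delta^2e\le(2\delta^2+e)^2\le\tfrac14(4m-1)^2\le\kappa .$$
If $m\ge\frac12$, then $\delta\le1-m\le\kappa$ and $8(1-m)(2m-1)\le1$. Hence
$$8\delta^2e\le(1-m)\big[8(1-m)(2m-1)+16ab(1-m)\big]\le\kappa\big(1+16ab(1-m)\big).$$
In both cases $D_{a,b}\ge0$.

**Quintuple III.** Clearly $G_s\ge0$. Since $ab\le m^2$,
$$D_{a,b}=2\Big(\frac m{ab}-1\Big)|T|^2-4(1-m)\,T\cdot S+2m(1-m)|S|^2\ge\frac{2(1-m)}m\,|T-mS|^2 .$$

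### 3.4. Conclusion

For $n\ge4$, quintuple I satisfies $C=2q\le\frac n2q$. Lemma 8 then gives (4) with $c_n=4/n$. In the same way, quintuple II gives (4) for $n=2$, and quintuple III gives (5).

For $n=3$, use $2\cdot{\rm I}+{\rm II}$. The condition $C\le\frac32q$ becomes $2s(1+2s)\le1+8s^2$, which holds for all $s$. Using $1/s\ge5-\frac{25}4s$, we find
$$2\Theta_3^{\rm I}+\Theta_3^{\rm II}=t\Big(49s-\frac{37}2-\frac1{2s}\Big)\le t\Big(\frac{417}8s-21\Big)\le\frac{21}2\,t\,(3s-2t).$$
Lemma 8 now gives (4) with $c_3=3/2$. ∎

## 4. Consequences

*Proof of Corollary 3.* We follow the argument of Harrell and Hermi [HH] for the Laplacian. Let $M(z)=\sum_i(z-\mu_i)_+^2$. Inequality (3), or (4) for $n\ge4$, says that
$$(n+4)M(z)\le4z\sum_i(z-\mu_i)_+=2zM'(z). \tag{11}$$
Thus $z^{-2-n/2}M(z)$ is nondecreasing.

Put $z_0=(1+\frac4n)\frac1j\sum_{i\le j}\mu_i$ and $z=\mu_{k+1}$. We may assume $z>z_0$. Jensen's inequality at $z_0$, and (11) with Cauchy–Schwarz at $z$, give
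$$M(z_0)\ge j\Big(\frac{4z_0}{n+4}\Big)^2,\qquad M(z)\le k\Big(\frac{4z}{n+4}\Big)^2 .$$
By monotonicity, $jz_0^{-n/2}\le kz^{-n/2}$, which is the claim. ∎

**Comparison with (2) for $l=2$.** Put $c=1+4/n$ and $z=\mu_{k+1}$. Then (3) reads $\sum_{i\le k}(z-\mu_i)(z-c\mu_i)\le0$. The summand is nonnegative for $\mu_i\le z/c$ and nonpositive afterwards. So the inequality is preserved when we insert the positive increasing weight $(z+\mu_i)(z+c\mu_i)$. The result is (1) with $C=c^2-1=8(n+2)/n^2$, which is (2).

## 5. Proof of Theorem 4

We first find a large spectral gap for functions constrained to vanish on certain spheres. We then reproduce that constraint by perforating a ball.

Let $\nu=n/2-1$, and let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_\nu$. We use the classical fact that $j_1/\nu\to1$ and $j_2/\nu\to1$ as $n\to\infty$. All $o(\cdot)$ terms refer to this limit and are uniform in $l$. For integers $1\le l\le n/3$, put
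$$V_l=\{u\in H^l(\mathbb R^n):u=0\text{ on }|x|=j_m\text{ for all }m\ge2\},$$
$$\varepsilon_l=\inf\{Q_l(u):u\in V_l\text{ radial},\ \|u\|=1\}.$$

**Step 1: a function of small energy.** Let $\psi$ be the normalized first Dirichlet eigenfunction of the Laplacian on the unit ball, and define $u_0$ by $\hat u_0=\psi$. For $m\ge2$, the function $\psi$ is orthogonal to $|\xi|^{-\nu}J_\nu(j_m|\xi|)$. This says that $u_0=0$ on $|x|=j_m$. Thus
$$u_0\in V_l,\qquad\varepsilon_l\le Q_l(u_0)\le1,\qquad\int|x|^2u_0^2=\|\nabla\psi\|^2=j_1^2 .$$

Let $w(\rho)$ be the multiple of $\rho^{(n-1)/2}\psi$ with $\int_0^1w^2=1$. Bessel's equation gives
$$\int_0^1w'^2=j_1^2-\big(\nu^2-\tfrac14\big)\int_0^1\frac{w^2}{\rho^2}\le j_1^2-\nu^2+\tfrac14=o(n^2).$$
Since $w(\rho)^2\le(1-\rho)\int_0^1w'^2$, we obtain for $l\ge n/4$
$$\varepsilon_l\le Q_l(u_0)=\int_0^1\rho^{2l}w^2\le\frac{o(n^2)}{(2l+1)(2l+2)}=o(1). \tag{12}$$

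**Step 2: radial functions.** The first Dirichlet eigenvalue of the Laplacian is $1$ on the ball $|x|<j_1$ and on each shell $j_m<|x|<j_{m+1}$. On the ball $|x|<j_2$ it is $(j_1/j_2)^2$. Jensen's inequality therefore gives $\varepsilon_l\ge(j_1/j_2)^{2l}=e^{-o(n)}$, and also
$$Q_l(u)\ge\|u\|^2\quad\text{if }u\in V_l\text{ vanishes on }|x|=j_1. \tag{13}$$
The product of the ratios $\varepsilon_l/\varepsilon_{l-1}$ over $l\in[n/4,n/3]$ is at most $e^{o(n)}$. So we may fix an $l$ in this range with
$$\varepsilon_{l-1}\ge(1-o(1))\,\varepsilon_l. \tag{14}$$

Suppose that $f\in V_l$ is radial, $\|f\|=1$ and $Q_l(f)\le3\varepsilon_l$. Some combination $c_1f+c_2u_0$ with $c_1^2+c_2^2=1$ vanishes on $|x|=j_1$. By (12) and (13) its norm is $o(1)$, so $\|f\pm u_0\|=o(1)$ for one choice of sign.

The function $\chi=(2-|x|^2/j_1^2)_+$ satisfies $\chi\le\min(2,j_1^2/|x|^2)$ and $\int\chi u_0^2\ge1$. Hence
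$$\int\frac{f^2}{|x|^2}\ge\frac1{j_1^2}\int\chi f^2\ge\frac{4-o(1)}{n^2}. \tag{15}$$

**Step 3: nonradial functions.** Let $Y$ be a spherical harmonic of degree $d$ with mean square $1$. Let $v=F(r)Y$ with $F\in C_c^\infty(0,\infty)$, and put $g(\tau)=e^{(n/2-l)\tau}F(e^\tau)$. We use the Mellin factorization familiar from Hardy–Rellich inequalities [Ya]. Iterating
$$-\Delta(r^\sigma Y)=(d-\sigma)(d+\sigma+n-2)\,r^{\sigma-2}Y,$$
starting from $\sigma=l-n/2+i\omega$, gives
$$Q_l(v)=|S^{n-1}|\int_{\mathbb R}M_{d,l}(\omega)|\hat g(\omega)|^2d\omega,\qquad M_{d,l}(\omega)=\prod_{k=0}^{l-1}\Big(\big(\tfrac n2+d-l+2k\big)^2+\omega^2\Big).$$
For $d\ge1$ we have $M_{d,l}\ge M_{0,l}$ and $M_{d,l}\ge M_{1,l}\ge(\frac n2+l-1)^2M_{0,l-1}$. With $f(x)=F(|x|)$, it follows that
$$Q_l(v)\ge Q_l(f),\qquad Q_l(v)\ge\big(\tfrac n2+l-1\big)^2\,Q_{l-1}(f/|x|). \tag{16}$$
Since $n>2l$, the space $C_c^\infty(\mathbb R^n\setminus\{0\})$ is dense in $H^l(\mathbb R^n)$. So (16) extends to every $v=F(r)Y\in V_l$. In that case $f\in V_l$ and, using also Hardy's inequality, $f/|x|\in V_{l-1}$.

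Normalize $\|v\|=1$. Either $Q_l(v)\ge3\varepsilon_l$, or $Q_l(f)\le3\varepsilon_l$. In the second case (14)–(16) give
$$Q_l(v)\ge\big((1+2l/n)^2-o(1)\big)\varepsilon_l .$$
Put $\gamma=1+4l/n+\frac15$. Then $\gamma<3$ and $(1+2l/n)^2\ge\gamma+\frac1{20}$. So for large $n$ we have $Q_l(v)\ge\gamma\varepsilon_l$ in both cases, and also $\gamma\varepsilon_l\le1$.

Decompose into spherical harmonics and apply (13) to the radial part. We obtain
$$Q_l(u)\ge\gamma\varepsilon_l\|u\|^2\quad\text{for all }u\in V_l\text{ with mean zero on }|x|=j_1. \tag{17}$$
These functions form a subspace of codimension one in $V_l$.

**Step 4: passing to a domain.** Fix such $n$ and $l$. Choose a radial $\varphi\in C_c^\infty(\mathbb R^n)\cap V_l$ with
$$\|\varphi\|=1,\qquad(1+4l/n)\,Q_l(\varphi)<\gamma\varepsilon_l .$$
To find one, cut off and mollify a near-minimizer. Then correct its small values on the finitely many relevant spheres with fixed radial bump functions.

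Let $\mathcal B$ be an open ball centred at $0$ that contains $\operatorname{supp}\varphi$. Let $\Pi_1,\Pi_2,\dots$ be a dense sequence of linear subspaces of codimension $2l-2$. Put
$$\Sigma_k=\mathcal B\cap\Pi_k\cap\bigcup_{m\ge2}\{|x|=j_m\},\qquad\Omega_N=\mathcal B\setminus(\Sigma_1\cup\dots\cup\Sigma_N).$$
Each $\Sigma_k$ is a compact submanifold of codimension $2l-1$, and $\Omega_N$ is connected.

The $h$-neighbourhood of $\Sigma_1\cup\dots\cup\Sigma_N$ has volume $O(h^{2l-1})$, and $\varphi=O(h)$ there. Cutting $\varphi$ off at scale $h$ changes it by a function of squared $H^l$ norm $O(h^{2-2l}h^{2l-1})=O(h)$. Hence $\varphi\in H_0^l(\Omega_N)$, and
$$\lambda_1(\Omega_N)\le Q_l(\varphi).$$

Next let $u\in\bigcap_NH_0^l(\Omega_N)$. Since $l>(2l-1)/2$, the trace map $H^l\to L^2(\Sigma_k)$ is bounded, and $u$ has zero trace on every $\Sigma_k$. Rotations act continuously on $H^l$, so $u$ has zero trace on every rotated copy of $\Sigma_1$. Averaging the squared traces over $SO(n)$ shows that $u\in V_l$.

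Suppose that $\lambda_2(\Omega_N)\le L$ for all $N$. By Rellich's theorem and weak lower semicontinuity, $\bigcap_NH_0^l(\Omega_N)$ contains a two-dimensional space on which $Q_l\le L\|\cdot\|^2$. Then (17) gives $L\ge\gamma\varepsilon_l$. Consequently, for some $N$,
$$\lambda_2(\Omega_N)>(1+4l/n)\,Q_l(\varphi)\ge(1+4l/n)\,\lambda_1(\Omega_N).$$

Finally, exhaust $\Omega_N$ by smooth connected subdomains. Their eigenvalues converge to those of $\Omega_N$ by the min–max principle, so the strict inequality persists. ∎
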